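# A short proof of the classification for the p‑Laplace equation with Hardy potential and absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bidaut‑Véron and Chen classified the positive solutions of $-\Delta_pu+\mu|x|^{-p}u^{p-1}+|x|^\theta u^q=0$ near $0$, near $\infty$, and in $\mathbb R^N\setminus\{0\}$. We give a short proof of the whole classification. Hopf's maximum principle, applied to an angular derivative of $\ln u$, shows that every solution is asymptotically radial, for all parameters and before its growth is known. The radial problem is then solved by one‑variable calculus.

## 1. Introduction

We study the equation
$$-\Delta_pu+\mu\frac{u^{p-1}}{|x|^p}+|x|^\theta u^q=0,\qquad q>p-1>0,\quad \mu,\theta\in\mathbb R,\tag{1}$$
in dimension $N\ge2$. Solutions are positive weak solutions in $W^{1,p}_{\rm loc}\cap L^\infty_{\rm loc}$. The two *ends* are $0$ and $\infty$. A solution *near an end* is defined in a punctured ball or in the exterior of a ball. A *global* solution is defined in $\mathbb R^N\setminus\{0\}$.

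### Known results

For $\mu=0$ the equation was studied by Vázquez–Véron [VV], Friedman–Véron [FV] and Cîrstea–Du [CD]. For $p=2$ it was studied by Guerch–Véron [GV], Cîrstea [C], Wei–Du [WD] and Cîrstea–Fărcăşeanu [CF1]. The classification for all $1<p<N$ is due to Bidaut‑Véron and Chen [BC, Theorems 2.1–2.5]. I know of no other proof in that generality.

Their proof has three parts.

1. The radial phase portraits are described in five parameter regimes, using the Poincaré–Bendixson theorem, linearization, and stable and centre manifolds.
2. A general solution is trapped between radial solutions whose ratio is at most a Harnack constant.
3. The lost constant is recovered by two blow‑up arguments. The one for power profiles uses a strong comparison principle. The one for logarithmic profiles also uses a Liouville theorem of Fraas–Pinchover [FP].

### The theorem

Put $r=|x|$ and
$$m=q+1-p,\qquad d=N-p,\qquad \gamma=\frac{p+\theta}{m},\qquad \mu_0=-\Big|\frac dp\Big|^p,$$
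$$j(s)=|s|^{p-2}s,\qquad \varphi(s)=(p-1)|s|^p-d\,j(s)-\mu .$$
The function $\varphi$ decreases strictly to its minimum $\varphi(d/p)=\mu_0-\mu$ and then increases strictly. For $\mu\ge\mu_0$ its zeros are $S_2\le d/p\le S_1$, and they coincide exactly when $\mu=\mu_0$. If $\varphi(\gamma)>0$, then $u^*=\varphi(\gamma)^{1/m}r^{-\gamma}$ solves (1).

The table defines the *admissible profiles* at each end. The constant $k>0$ is arbitrary, and the last three rows require $\mu\ge\mu_0$.

| Type | Profile at $0$ | Admissible if | Profile at $\infty$ | Admissible if |
|---|---|---|---|---|
| (A) | $u^*$ | $\varphi(\gamma)>0$ | $u^*$ | $\varphi(\gamma)>0$ |
| (B) | $k\,r^{-S_1}\Lambda$ | $\gamma>S_1$ | $k\,r^{-S_2}\Lambda$ | $\gamma<S_2$ |
| (C) | $k\,r^{-S_2}$ | $\gamma>S_2$ | $k\,r^{-S_1}$ | $\gamma<S_1$ |
| (D) | $r^{-\gamma}W(-\ln r)^{1/m}$ | $\gamma=S_2$ | $r^{-\gamma}W(\ln r)^{1/m}$ | $\gamma=S_1$ |

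Here $\Lambda=1$ if $\mu>\mu_0$, $\Lambda=|\ln r|^{2/p}$ if $\mu=\mu_0$, and
$$W(t)=\begin{cases}\dfrac{(p-1)|\gamma|^{p-2}\,|d-p\gamma|}{mt}&\text{if }\mu>\mu_0,\ \gamma\ne0,\\[3mm] |d|\Big(\dfrac{p-1}{mt}\Big)^{p-1}&\text{if }\mu>\mu_0,\ \gamma=0,\\[3mm] \dfrac{2(q+1)(p-1)|\gamma|^{p-2}}{m^2t^2}&\text{if }\mu=\mu_0.\end{cases}$$
Two functions are *asymptotic*, written $f\sim g$, if $f/g\to1$.

**Theorem.** *Assume $(p,\mu)\neq(N,0)$.*

**(a)** *Every solution near an end is asymptotic there to an admissible profile. Conversely, every admissible profile is realized by a radial solution near that end.*

**(b)** *If $\varphi(\gamma)\le0$, there is no global solution. If $\mu<\mu_0$, the only global solution is $u^*$. If $\mu\ge\mu_0$ and $\gamma>S_1$ (resp. $\gamma<S_2$), the global solutions are $u^*$ and exactly one solution $U_k$ for each $k>0$. The solution $U_k$ is radial, has type (B) with constant $k$ at $0$ (resp. at $\infty$), and has type (A) at the other end.*

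**(c)** *If $\gamma=0$ and $p>2$, every solution of type (A) at an end is constant near that end.*

For $p<N$, Theorems 2.1–2.5 of [BC] are the following cases. In the first three, $\mu\ge\mu_0$.

| Theorem of [BC] | Regime | Types at $0$ | Types at $\infty$ |
|---|---|---|---|
| 2.1 | $\gamma>S_1$ | A, B, C | A |
| 2.2 | $\gamma<S_2$ | A | A, B, C |
| 2.3 | $S_2\le\gamma\le S_1$, $S_2\ne S_1$ | C (D if $\gamma=S_2$) | C (D if $\gamma=S_1$) |
| 2.4 | $\mu=\mu_0$, $\gamma=d/p$ | D | D |
| 2.5 | $\mu<\mu_0$ | A | A |

Our statement corrects a few slips in the arXiv version of [BC]. They are listed in Section 6.

### What is new

The contribution is the proof. The extension to $p\ge N$ needs no extra work.

* **Symmetry is proved first.** Lemma 4 shows, with no case distinction, that $\max u/\min u\to1$ on spheres. So a solution can be trapped by radial ones with ratio arbitrarily close to $1$. This one lemma replaces part 3 above, together with its strong comparison principle and its Liouville theorem.
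* **No phase portraits are needed.** The radial asymptotics follow from sign considerations, l'Hôpital's rule and one first integral. We use no Poincaré–Bendixson theorem, no invariant manifolds, and no uniqueness for the initial value problem. The cases $p<2$ and $p>2$ are treated together, and an exact symmetry exchanges the two ends.

From [BC] I keep the idea of trapping by radial solutions, the variables $(G,V)$, the first integral and logarithmic expansion for $\mu=\mu_0$, and the uniqueness argument by comparison with multiples. No result of [BC] is used.

The device of passing to a limit in which a gradient quantity attains its supremum at a noncritical point is familiar from Caffarelli–Garofalo–Segàla [CGS]. Related symmetry results for equations homogeneous in $u$ are in [FP] and [DT]. For $p=2$, the inversion used in Section 4 appears in [CF2].

### Facts quoted

Besides the direct method and Peano's existence theorem, we use three standard facts.

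**(F1)** *Harnack's inequality and $C^{1,\alpha}$ regularity* [S, Tr, To]. Let $u\ge0$ be a weak solution of $\Delta_pu=c(x)u^{p-1}$ in a domain $\Omega$, with $|c|\le M$, and let $K\subset\Omega$ be compact. Then $\|u\|_{C^{1,\alpha}(K)}\le C\min_Ku$, where $\alpha,C>0$ depend only on $N,p,M,\Omega,K$.

**(F2)** *Classical interior regularity* [LU, Chapter 4]. A $C^1$ weak solution of $\Delta_pu=f(x,u)$, with $f$ smooth, is smooth on $\{\nabla u\ne0\}$.

**(F3)** *Hopf's maximum principle* [GT, Theorem 3.5]. Suppose $z\in C^2$ satisfies $a_{il}\partial_{il}z+b_i\partial_iz\ge0$, with continuous coefficients and $(a_{il})$ positive definite. Then $z$ is constant near any interior maximum point.

## 2. Three routine lemmas

Sub‑ and supersolutions are positive $C^1$ functions satisfying (1) weakly with $\le$ and $\ge$ respectively. If $v$ is a supersolution and $\lambda\ge1$, then so is $\lambda v$, because $q>p-1$. If $u$ is a solution, then so is
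$$T_\rho u(x)=\rho^\gamma u(\rho x),\qquad\rho>0.$$

For a positive radial $C^1$ function $v$, put
$$t=-\ln r,\qquad s=\dot v/v,\qquad G=j(s),\qquad V=(r^\gamma v)^m,$$
where the dot denotes the $t$‑derivative. If $G\in C^1$, then $r^p\Delta_pv=\partial_t\,j(\dot v)-d\,j(\dot v)$ and $j(\dot v)=Gv^{p-1}$. So the left side of (1) equals
$$r^{-p}v^{p-1}\big(V-\dot G-\varphi(s)\big).\tag{2}$$
For a radial solution, $G$ is indeed $C^1$, since $r^{N-1}j(v_r)$ has a continuous weak derivative.

**Lemma 1 (comparison).** *Let $u$ be a subsolution and $v$ a supersolution.*

1. *If they are $C^1$ on a closed annulus centred at $0$, and $u\le v$ on its boundary, then $u\le v$ in the annulus.*
2. *If they are global and $\limsup u/v\le1$ at both ends, then $u\le v$.*

*Proof.* We use the test functions of Díaz–Saá [DS]. Let $\zeta=(u^p-v^p)^+$. Test the inequality for $u$ with $\zeta/u^{p-1}$, test the one for $v$ with $\zeta/v^{p-1}$, and subtract. The Hardy terms cancel. With $\xi=\nabla\ln u$ and $\eta=\nabla\ln v$, we get
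$$\int_{\{u>v\}}\Big(u^pY(\xi,\eta)+v^pY(\eta,\xi)+r^\theta(u^m-v^m)\zeta\Big)\,dx\le0,$$
where $Y(\xi,\eta)=|\xi|^p-p|\eta|^{p-2}\eta\cdot\xi+(p-1)|\eta|^p$. By Young's inequality $Y\ge0$, so $\{u>v\}$ is empty.

For the second part, compare $u$ with $\lambda v$ on large annuli and let $\lambda\downarrow1$. ∎

**Lemma 2 (Keller–Osserman bound).** *If $u$ is a solution near an end, then $r^\gamma u$ and $r|\nabla u|/u$ are bounded as $x$ tends to that end.*

*Proof.* Let $p'=p/(p-1)$ and $v=M(1-|t|^{p'})^{-p/m}$ for $|t|<1$. For this function, $G$ is a constant multiple of $t(1-|t|^{p'})^{1-p}$, so it is $C^1$. Moreover
$$\dot G+\varphi(s)\le C(1-|t|^{p'})^{-p},\qquad V\ge M^me^{-m|\gamma|}(1-|t|^{p'})^{-p},$$
with $C$ independent of $M$. By (2), $v$ is a supersolution for large $M$.

Since $v\to\infty$ as $|t|\to1$, Lemma 1 gives $T_\rho u\le M$ on the unit sphere for all $\rho$ close to the end. This bounds $r^\gamma u$. Then (F1), applied to $T_\rho u$ on a fixed annulus, bounds $r|\nabla u|/u$. ∎

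**Lemma 3 (a radial solution between barriers).** *Let $I\subset(0,\infty)$ be an interval. Let $u_-$ be a subsolution and $u_+$ a supersolution on $\{|x|\in I\}$, with*
$$\max_{|x|=r}u_-\le h(r):=\min_{|x|=r}u_+\qquad\text{for all }r\in I.$$
*Then there is a radial solution $v$ with $u_-\le v\le u_+$, and with $v=h$ at any endpoint of $I$ that belongs to $I$.*

*Proof.* For a compact interval $J\subset I$, minimize
$$\int_J\Big(\frac{|v_r|^p}{p}+\frac{\mu|v|^p}{p\,r^p}+\frac{r^\theta|v|^{q+1}}{q+1}\Big)r^{N-1}\,dr$$
over $v\in W^{1,p}(J)$ with $v=h$ on $\partial J$. The sum of the last two terms is bounded below because $q+1>p$, so a minimizer exists. Replacing it by its absolute value, we may assume $v\ge0$.

By the Euler–Lagrange equation, $v$ belongs to $C^1(J)$ and solves (1). It is positive by (F1), and $u_-\le v\le u_+$ by Lemma 1.

Now let $J$ increase to $I$. On compact subintervals, $v$ is uniformly bounded. So is $(r^{N-1}j(v_r))_r$, by the equation, and hence so is $v_r$, by the mean value theorem. A subsequence therefore converges in $C^1_{\rm loc}(I)$ to the required solution. ∎

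## 3. Every solution is asymptotically radial

The equation is degenerate or singular only where the gradient vanishes. This cannot happen at a point where an angular derivative is positive, which is why the following argument works for all parameters.

**Lemma 4.** *If $u$ is a solution near an end, then $\max_{|x|=r}u\,\big/\min_{|x|=r}u\to1$ as $r$ tends to that end.*

*Proof.* Let $X=X_{il}=x_i\partial_l-x_l\partial_i$ with $i\ne l$, and let $L=\limsup X\ln u$ at the end. By Lemma 2, $L$ is finite. It suffices to prove $L\le0$. Indeed $X_{li}=-X_{il}$, so then every $X_{il}\ln u$ tends to $0$. Since $\sum_{i<l}(X_{il}f)^2=r^2|\nabla_{\rm tan}f|^2$, the oscillation of $\ln u$ on spheres tends to $0$.

Suppose $L>0$. Choose points $y_n$ tending to the end with $X\ln u(y_n)\to L$, and set
$$u_n(x)=\frac{u(|y_n|x)}{u(y_n)},\qquad c_n=\big(|y_n|^\gamma u(y_n)\big)^m.$$
Then $u_n(y_n/|y_n|)=1$ and
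$$\Delta_pu_n=\big(\mu r^{-p}+c_nr^\theta u_n^m\big)u_n^{p-1}.$$
By Lemma 2, the sequence $c_n$ is bounded, and the coefficient in parentheses is uniformly bounded on each compact subset of $\mathbb R^N\setminus\{0\}$ for large $n$. By (F1), along a subsequence, $c_n\to c\ge0$, $y_n/|y_n|\to y$, and $\ln u_n\to w$ in $C^1_{\rm loc}(\mathbb R^N\setminus\{0\})$. The limit satisfies
$$\Delta_pw+(p-1)|\nabla w|^p=\mu r^{-p}+c\,r^\theta e^{mw}.\tag{3}$$
Since $X$ commutes with dilations, the continuous function $z=Xw$ satisfies $z\le L=z(y)$.

On the open set $\{z>0\}$ we have $\nabla w\ne0$, so $w$ is smooth there by (F2) applied to $e^w$. Equation (3) is invariant under rotations. Differentiating it along $X$ therefore gives, on this set,
$$\operatorname{div}(\mathcal A\nabla z)+p(p-1)|\nabla w|^{p-2}\nabla w\cdot\nabla z=mc\,r^\theta e^{mw}z\ \ge0,$$
where $\mathcal A=|\nabla w|^{p-2}\,\mathrm{Id}+(p-2)|\nabla w|^{p-4}\,\nabla w\otimes\nabla w$ is positive definite.

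By (F3), the nonempty closed set $\{z=L\}$ is open. As $\mathbb R^N\setminus\{0\}$ is connected, $z\equiv L>0$. But $z=0$ at a maximum point of $w$ on the unit sphere, a contradiction. ∎

## 4. Radial solutions

By (2), radial solutions $v=e^{\gamma t}V^{1/m}$ correspond to solutions with $V>0$ of
$$\dot G=V-H(G),\qquad \dot V=m(s-\gamma)V,\qquad s=j^{-1}(G).\tag{4}$$
Here $H(G)=\varphi(s)=(p-1)|G|^{p'}-d\,G-\mu$. The function $H$ is $C^1$ and strictly convex, with $H'(G)=ps-d$.

In this section $d$ is any real number with $(d,\mu)\ne(0,0)$. System (4) is invariant under
$$(t,G,s,d,\gamma)\longmapsto(-t,-G,-s,-d,-\gamma).\tag{5}$$
This map replaces $v(r)$ by $v(1/r)$ and $(S_1,S_2)$ by $(-S_2,-S_1)$. It exchanges the two halves of the table of profiles. So we need only treat the end $0$, that is, $t\to+\infty$.

**Proposition 5.** *If a solution of (4) with $V>0$ is bounded as $t\to+\infty$, then $v$ is asymptotic to an admissible profile at $0$.*

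*Proof.* **Step 1: $V$ and $s$ converge.** At a critical point of $V$ we have $s=\gamma$, and hence $\dot G=V-\varphi(\gamma)$. Also $\dot V$ has the sign of $G-j(\gamma)$. Therefore $V\le\varphi(\gamma)$ at every local maximum of $V$, and $V\ge\varphi(\gamma)$ at every local minimum. A bounded continuous function with no limit has a local maximum higher than one of its local minima. So $V$ has a limit $V_\infty$.

If $G$ had no limit, it would cross some level $c$ with $H(c)\ne V_\infty$ in both directions at arbitrarily late times. But at that level $\dot G=V-H(c)$ eventually has a fixed sign. So $s$ has a limit $S$, and (4) forces
$$\varphi(S)=V_\infty,\qquad (S-\gamma)V_\infty=0.$$
If $V_\infty>0$, then $V_\infty=\varphi(\gamma)$ and $v$ has type (A).

From now on assume $V_\infty=0$. Then $\mu\ge\mu_0$ and $S\in\{S_1,S_2\}$. Since $\dot V/V\to m(S-\gamma)$, we have $S\le\gamma$, and $V$ decays exponentially if $S<\gamma$.

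Put $g=G-j(S)$, so that $g\to0$. As $j^{-1}$ is locally Hölder continuous and $s=\dot v/v$,
$$\text{if $g$ decays exponentially, then } v\sim ke^{St}=kr^{-S}\text{ for some }k>0.\tag{6}$$
When $S\ne0$ we put $\kappa=(p-1)|S|^{p-2}$, so that $s-S=g/\kappa+O(g^2)$.

**Step 2: $\mu>\mu_0$.** The number $a=H'(j(S))=pS-d$ is positive if $S=S_1$ and negative if $S=S_2$. We have $\dot g+b(t)g=V$, where $b$ is continuous and $b(t)\to a$.

Let $f>0$ satisfy $\dot f/f\to-\varepsilon$ with $0\le\varepsilon<|a|$, and suppose $V/f$ converges. Let $E=\exp\int b$. If $a>0$, then $fE\to\infty$. If $a<0$, then $fE$ and $gE$ both tend to $0$. In either case l'Hôpital's rule applies to $gE/(fE)$ and gives
$$\lim\frac gf=\lim\frac{V}{\dot f+bf}=\frac1{a-\varepsilon}\lim\frac Vf .$$

*Case $S<\gamma$.* Take $f=e^{-\varepsilon t}$ with $\varepsilon>0$ small. Then $g/f\to0$. By (6), $v$ has type (B) if $S=S_1$ and type (C) if $S=S_2$.

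*Case $S=\gamma$.* Take $f=V$ and $\varepsilon=0$. Then $g\sim V/a$. Since $\dot V$ has the sign of $g$ and $V\to0$, we must have $a<0$, that is, $\gamma=S_2$. The second equation of (4) becomes
$$\dot V\sim-\frac{m}{\kappa|a|}V^2\quad\text{if }\gamma\ne0,\qquad\quad \dot V\sim-m|d|^{-1/(p-1)}V^{p'}\quad\text{if }\gamma=0.$$
Integration gives $V\sim W(t)$, which is type (D).

**Step 3: $\mu=\mu_0$.** Now $S=d/p\ne0$ and $H'(G)=p(s-S)$, so
$$0\le H(G)=\frac{p}{2\kappa}g^2+O(|g|^3).$$
At a zero of $g$ we have $\dot g=V>0$. So $g$ vanishes at most once.

*Case $S<\gamma$, with $g<0$ eventually.* From $\dot g\le V$ we get $0<-g(t)\le\int_t^\infty V$. By (6), $v$ has type (C).

*Case $S<\gamma$, with $g>0$ eventually.* We have
$$\partial_t\Big(\frac1g\Big)=\frac p{2\kappa}+O(g)-\frac V{g^2}.$$
Dropping the last term gives $1/g=O(t)$, so that term is exponentially small. Hence $1/g\sim pt/(2\kappa)$. Inserting this in the term $O(g)$ gives $1/g=pt/(2\kappa)+O(\ln t)$. Therefore
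$$\frac{\dot v}v=S+\frac2{pt}+O\Big(\frac{\ln t}{t^2}\Big).$$
Thus $v\sim k\,e^{St}t^{2/p}$, which is type (B).

*Case $S=\gamma$.* Using (4) and $q+1=p+m$, we find
$$\partial_t\Big[V^{p/m}\Big(H(G)-\frac{pV}{q+1}\Big)\Big]=p(s-\gamma)V^{1+p/m}\Big(1-\frac{p}{q+1}-\frac m{q+1}\Big)=0.$$
The expression in square brackets tends to $0$, so it vanishes identically. Hence $V=\frac{q+1}pH(G)$ and $\dot g=\frac mpH(G)\sim\frac m{2\kappa}g^2$. It follows that $g\sim-2\kappa/(mt)$ and $V\sim\frac{q+1}{2\kappa}g^2\sim W(t)$, which is type (D). ∎

**Proposition 6.** *If $\mu\ge\mu_0$ and $\gamma>S_1$, then (4) has a solution on $\mathbb R$ with $V>0$ for which $v$ has type (B) at $0$.*

*Proof.* Let $V^*=\varphi(\gamma)>0$ and $R=[j(S_1),j(\gamma)]\times[0,V^*]$. For $0<\delta<V^*/2$, take a maximal forward solution starting from $P_\delta=(j(\gamma),V^*-\delta)$. It exists by Peano's theorem. The function $V$ stays positive, since its equation is linear in $V$.

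While the solution is in $R$, $V$ is nonincreasing. So $\dot G\le-\delta$ when $s=\gamma$, whereas $\dot G=V>0$ when $s=S_1$. The solution therefore stays in $R$ for all later times. By Step 1, $V\to0$.

Translate time so that $V(0)=V^*/2$, and extend the curve to earlier times by the constant $P_\delta$. The vector field at $P_\delta$ is $(-\delta,0)$. So these curves $\mathbb R\to R$ are uniformly Lipschitz and satisfy (4) almost everywhere with error at most $\delta$. As $\delta\to0$, a subsequence converges locally uniformly to a solution $\mathbb R\to R$ of (4) with $V(0)=V^*/2$.

For this solution, $V$ is again positive and nonincreasing, and it tends to $0$ by Step 1. Also $s>S_1$ everywhere, since a point with $s=S_1$ would be a minimum of $G$ with $\dot G>0$. Hence $S=S_1<\gamma$ and $g>0$. By Steps 2 and 3, $v$ has type (B). ∎

## 5. Proof of the theorem

At a given end, either only one type is admissible, or the admissible types are exactly (A), (B), (C). In the second case a profile (C) is negligible compared with a profile (B), which is negligible compared with $u^*$. For every type except (A), $r^\gamma u\to0$.

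### Part (a): classification

Let $u$ be a solution near an end, and let $\lambda>1$. By Lemma 4, the pair $u_-=u$, $u_+=\lambda u$ satisfies the hypothesis of Lemma 3 close enough to the end. So there is a radial solution $v_\lambda$ with
$$u\le v_\lambda\le\lambda u\quad\text{near the end.}$$
By Lemma 2, Proposition 5 and (5), $v_\lambda$ is asymptotic to an admissible profile. Its type does not depend on $\lambda$, since profiles of different types are not comparable.

Fix a profile $\Phi$ of this type. Then $v_\lambda/\Phi\to k_\lambda\in(0,\infty)$, with $k_\lambda=1$ for types (A) and (D). Thus
$$\frac{k_\lambda}{\lambda}\le\liminf\frac u\Phi\le\limsup\frac u\Phi\le k_\lambda .$$
Letting $\lambda\downarrow1$ shows that $u/\Phi$ has a finite positive limit, equal to $1$ for types (A) and (D).

### Part (a): existence

Type (A) is realized by $u^*$. Lemma 3, with $u_-=u^*$, $u_+=2u^*$ and $I=(0,1]$ or $[1,\infty)$, also gives solutions of type (A) other than $u^*$. Type (B) is realized by Proposition 6 and (5).

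For types (C) and (D) at $0$, we have $\gamma\ge S_2$. Take $u_+=r^{-S_2}$ and $u_-=r^{-\sigma}$ with $\sigma<S_2$. By (2), $u_+$ is a supersolution. For small $r$, $u_-$ is a subsolution below $u_+$, because $\varphi(\sigma)>0$ and $r^\gamma u_-\to0$. Lemma 3 gives a radial solution $v\le r^{-S_2}$. By the classification, it has type (C) if $\gamma>S_2$ and type (D) if $\gamma=S_2$. At $\infty$, use $r^{-S_1}$ and $r^{-\sigma}$ with $\sigma>S_1$ in the same way.

The scaling $T_\rho$ preserves types, so each admissible type occurs in every punctured ball, or outside every ball, centred at $0$. For types (B) and (C) with exponent $S_i$, it multiplies $k$ by $\rho^{\gamma-S_i}$, and $\gamma\ne S_i$. So every $k>0$ occurs.

### Part (b)

Let $u$ be a global solution. All comparisons below use the second part of Lemma 1.

Suppose $\varphi(\gamma)\le0$. By (a), $r^\gamma u\to0$ at both ends. By (2), $\varepsilon r^{-\gamma}$ is a supersolution for every $\varepsilon>0$. So $u\le\varepsilon r^{-\gamma}$ for every $\varepsilon>0$, which is impossible.

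Suppose $\varphi(\gamma)>0$. If $u$ has type (A) at both ends, comparison in both directions gives $u=u^*$. This settles the case $\mu<\mu_0$.

In the remaining cases, types (A), (B), (C) are admissible at one end $\omega$, and only (A) is admissible at the other. Proposition 6 and (5) give a global radial solution $U$ of type (B) at $\omega$. Its rescalings give a solution $U_k$ for each $k>0$.

If $u$ has type (B) at $\omega$ with constant $k$, then $u/U_k\to1$ at both ends, so $u=U_k$. If $u$ had type (C) at $\omega$, then $u\le T_\rho U$ for every $\rho>0$. This is impossible, since $T_\rho U\to0$ pointwise as $\rho\to\omega$.

### Part (c)

Here $u^*=\varphi(0)^{1/m}$ is a positive constant. Let $\beta=p/(p-2)$, so that $(\beta-1)(p-1)=\beta+1$. On the annulus $|t|\le1$ consider
$$v_\pm=u^*\exp(\pm\varepsilon|t|^\beta),\qquad 0<\varepsilon\le1.$$
For these functions $G=\pm(\varepsilon\beta)^{p-1}|t|^\beta t$. Since $H$ is $C^1$,
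$$|\dot G+\varphi(s)-\varphi(0)|\le C\varepsilon^{p-1}|t|^\beta,\qquad \pm\big(V-\varphi(0)\big)\ge c\,\varepsilon|t|^\beta,$$
with $c,C>0$ independent of $\varepsilon$. As $p>2$, (2) shows that $v_+$ is a supersolution and $v_-$ a subsolution for some small $\varepsilon$.

Suppose $u\to u^*$ at an end. For all $\rho$ close to that end, $v_-\le T_\rho u\le v_+$ on $|t|=1$. By Lemma 1 the same inequalities hold at $t=0$, where $v_\pm=u^*$. So $u=u^*$ on $|x|=\rho$ for all such $\rho$. ∎

## 6. Remarks on the statements in [BC]

**Explicit solutions.** If $p=2$, $\mu=\mu_0$ and $\gamma=(N-2)/2$, the radial equation for $y=r^\gamma v$ is $\ddot y=y^q$. The function $y=W(t)^{1/m}$ solves it exactly. So profile (D) and its rescalings are the explicit solutions mentioned in [BC, Theorem 2.4].

**Corrections.** Our theorem differs from the arXiv text of [BC] in the following places.

1. The logarithmic exponents in Theorem 2.2(iii) and Theorem 2.3 there have the wrong sign. As printed, the first conflicts with Theorem 2.2(ii), and the others conflict with the bound on $r^\gamma u$.
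2. The clauses "Then $\gamma<S_1$" and "Then $S_2<\gamma$" in Theorem 2.3 must be dropped. Solutions exist at those endpoints and have type (C). An example is any regular positive solution of $\Delta u=u^{N/(N-2)}$ in a ball.
3. Three constants in Section 4.3 there should be changed to agree with $W$. The constant $\beta_{N,p,q}$ should contain $S_1^{p-2}$ in place of $S_2^{p-2}$. The constant $\delta_{N,p,q}$ should be replaced by its reciprocal. The quantity $c_{N,p,q}^{\,m}$ needs a factor $p-1$.
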